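\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Relations among points on hypersurfaces]{Rational Equivalences among Points on Very General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two distinct points on a very general hypersurface in $\PP^{n+1}$ of degree $d\ge(3n+5)/2$ are rationally equivalent over $\BQ$ if and only if at each of them some line has contact of order at least $d$, and that this bound is optimal. For $d\ge 2n+2$, we show that all linear relations among up to about $(d-2n)^2/4$ points are cut out by curves of low degree.
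\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex, and all cycles have rational coefficients. We fix a smooth projective curve $\Gamma$ with two points $0\ne\infty$ and write $\sim$ for Ro\u{\i}tman's $\Gamma$-equivalence over $\BQ$ \cite{R}. Thus a $0$-cycle $Z$ on $X$ satisfies $Z\sim0$ if $Z=\xi_0-\xi_\infty$ for a $1$-cycle $\xi$ on $X\times\Gamma$ whose components dominate $\Gamma$. For $\Gamma=\PP^1$ this is rational equivalence, which implies $\Gamma$-equivalence for every $\Gamma$. Our starting point is the following result \cite[Theorems 1.2 and 1.5]{CLS}, proved earlier by Voisin \cite{V1,V2} for $d\ge 2n+3$ and $\Gamma=\PP^1$.

\begin{thm}[Chen--Lewis--Sheng]\label{CLSthm}
If $X\subset\PP^{n+1}$ is a very general hypersurface of degree $d\ge 2n+2$, then $p\not\sim q$ for all points $p\neq q$ of $X$.
\end{thm}

In lower degree the theorem fails because of lines. Call a $0$-cycle on $X$ a \emph{line cycle} if it is $L\cdot X$ for a line $L\not\subset X$, or $dp$ for a point $p$ on a line contained in $X$. All line cycles have the same class $h$. Hence all points of
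\[
\Delta=\{p\in X: dp\text{ is a line cycle}\}
\]
are equivalent. For general $X$, this closed set has dimension at most $2n+1-d$. Our main theorem says that there are no other equivalences until the degree drops to about $3n/2$.

\begin{thm}\label{pairs}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$.
\begin{enumerate}
\item If $d\ge(3n+5)/2$, two distinct points $p,q\in X$ satisfy $p\sim q$ if and only if both lie in $\Delta$.
\item If $n+3\le d\le(3n+4)/2$, the set of points of $X\setminus\Delta$ that are equivalent to another point of $X$ has dimension exactly $3n+4-2d$. That is, it contains a locally closed subvariety of this dimension and lies in a countable union of such subvarieties.
\end{enumerate}
\end{thm}

Part (1) contains Theorem \ref{CLSthm}, since $\Delta=\emptyset$ for $d\ge2n+2$. Part (2) shows that the bound in (1) is optimal; for $n=1$ this is shown by torsion points on a cubic. The two parts cover all hypersurfaces of general type. For example, only countably many points of a very general quintic surface are equivalent to another point.

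We also treat more than two points. Call a $0$-cycle \emph{ambient} if it is equivalent to a rational multiple of $h$. The ambient cycles of degree zero are exactly the linear relations among points of $X$. Two lines already give a relation among at most $2d$ points, so for longer cycles the problem is to describe the relations.

\begin{thm}\label{lines}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$. A $0$-cycle supported on at most $2d-3n-3$ points is ambient if and only if it is a linear combination of line cycles with disjoint supports.
\end{thm}

\begin{thm}\label{curves}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$ and let $e\ge0$ be an integer. A $0$-cycle $Z$ supported on fewer than
\[
(e+1)(d-2n-e)
\]
points is ambient if and only if $Z=\sum c_j\,C_j\cdot X$ for some $c_j\in\BQ$ and integral curves $C_j\not\subset X$ with $\sum\deg C_j\le e$.
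\end{thm}

For $n\ge2$, Theorem \ref{lines} fails for $2d-3n-2$ points whenever this number is positive. In Theorem \ref{curves}, the coefficient $e+1$ of $d$ is optimal, as a general curve of degree $e+1$ shows. For $d\ge 2n+2$ that theorem describes every relation among fewer than $\lfloor(d-2n+1)^2/4\rfloor$ points, whereas for $\binom{d-1}2$ points no bound on the degrees of the curves is possible. The examples are in Appendix \ref{examples}. We do not close the gap between these two quadratic bounds, and we do not list the equivalent pairs in Theorem \ref{pairs}(2).

The closest earlier result on pairs is due to Coskun and Riedl \cite{CR}. They proved that for $d\ge(3n+6)/2$, a point rationally equivalent to another point lies in the locus swept out by lines meeting $X$ in at most two points. In a similar range they showed that orbits of positive dimension lie in $\Delta$; Bastianelli and Pacienza \cite{BPa} proved an analogue for complete intersections. Riedl and Yang \cite{RY} bounded the dimension of the set of points rationally equivalent to another point by $2n+2-d$. Linear independence of several points was studied by Fakhruddin \cite{F}. Huang, Kadets and Martin \cite{HKM} considered the property that an effective cycle of class $eh$ is cut out by a curve of degree $e$, and proved a Cayley--Bacharach condition as a substitute for it. Theorem \ref{curves} gives this property, with rational coefficients, when $d>(e+1)(2n+e)$.

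Following the idea of \cite{RY}, also used in \cite{CR,HKM}, we view $X$ as a linear section of a hypersurface of larger dimension. We take the latter to be Calabi--Yau, and we use the exact identity among volume forms that Mumford's theorem provides on it.

\section{The Calabi--Yau relation}\label{CY}

Let $P=\PP^{n+1}$ be the space of lines in a vector space $V$, let $S^j=\Sym^jV^*$, and let $I_Y(j)\subset S^j$ be the space of forms vanishing on $Y$. We put
\[
\kappa=d-n-2,\qquad r=d-2n-2.
\]
A point $p\in P$ and a chosen lift to $V$ are denoted by the same letter, so that $T_pP=V/\BC p$.

\subsection{Spreading out}\label{spread}
Choose a countable algebraically closed field $k\subset\BC$ over which $(\Gamma,0,\infty)$ is defined. We assume that the coefficients of the equation $F$ of $X$ are algebraically independent over $k$.

Let $Z=\sum_{i=1}^m a_ip_i$ be ambient, with distinct $p_i$ and $a_i\ne0$. The equation, the points and a cycle realizing the equivalence form the fiber, at a $k$-generic point, of a family over a smooth irreducible $k$-variety $W_0$. Any finite amount of further data can be included. Translating gives a family over $W=\GL(V)\times W_0$, with equivariant morphisms
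\[
F:W\to S^d,\qquad p_i:W\to P.
\]
After shrinking $W_0$, the morphism $F$ is smooth, and for every $w\in W$ the $p_i(w)$ are distinct points of a smooth hypersurface on which $\sum a_ip_i(w)$ is ambient. If a $\GL(V)$-invariant constructible condition defined over $k$ holds for general $w$, then it holds for the original data.

Fix $w\in W$, drop it from the notation, and put $T=T_wW$. For $\tau\in T$, let $\dot F(\tau)$ and $\dot p_i(\tau)$ be the derivatives along $\tau$, and let $T_0=\ker\dot F$. Each $\xi\in\End(V)$ gives a vector $\tau_\xi\in T$ with
\begin{equation}\label{action}
\dot p_i(\tau_\xi)=\xi p_i,\qquad \dot F(\tau_\xi)=-\xi F,\quad\text{where }(\xi F)(x)=(\partial_{\xi x}F)(x).
\end{equation}

\subsection{An identity among volume forms}
We use the following form of the theorem of Mumford \cite{M} and Ro\u{\i}tman \cite{R}; it is the case of a trivial family in \cite[Lemma 2.3]{CLS}. Let $f_i:U\to X'$ be morphisms from a smooth variety to a smooth projective variety such that the cycles $\sum a_if_i(u)$ are all equivalent. Then $\sum a_if_i^*\omega=0$ for every holomorphic form $\omega$ of positive degree on $X'$.

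Assume $\kappa\ge1$ and let $A=(A_1,\dots,A_\kappa)\in(S^{d-1})^\kappa$. On $V'=V\oplus\BC^\kappa$ consider the form $F'=F+\sum z_\alpha A_\alpha$. The tangent space of $\{F'=0\}$ at $p_i$ is
\[
T_i'=\{v\in V':\partial_vF'(p_i)=0\}/\BC p_i.
\]
It has dimension $n+\kappa=d-2$ and carries the residue volume form
\begin{equation}\label{volume}
\omega_i(v_1,\dots,v_{d-2})=\det(p_i,v_1,\dots,v_{d-2},u),\quad\text{where }\partial_uF'(p_i)=1.
\end{equation}
Define
\begin{gather*}
H=\Big\{(\ell,\tau)\in(V^*)^\kappa\oplus T:\ \dot F(\tau)=\sum\ell_\alpha A_\alpha\Big\},\\
\psi_i:H\to T_i',\qquad \psi_i(\ell,\tau)=\big(\dot p_i(\tau),\ell(p_i)\big).
\end{gather*}

\begin{prop}\label{relation}
For every $w$ and $A$, we have $\sum a_i\psi_i^*\omega_i=0$.
\end{prop}

\begin{proof}
By continuity we may take $A$ general. Let $F''$ be obtained from $F'$ by adding general terms of order at least two in $z$. The hypersurface $X'=\{F''=0\}$ is smooth, by Bertini's theorem and the smoothness of $X$. It has degree $d=\dim V'$, so it carries a holomorphic volume form $\omega$, with value $\omega_i$ at $p_i$.

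For $\ell\in(V^*)^\kappa$ put $\iota_\ell(x)=(x,\ell(x))$. The variety
\[
U=\{(\ell,w')\in (V^*)^\kappa\times W:F(w')=F''\circ\iota_\ell\}
\]
is smooth, with tangent space $H$ at $(0,w)$. The morphism $f_i:U\to X'$ given by $\iota_\ell(p_i(w'))$ has differential $\psi_i$ there. All the cycles $\sum a_if_i(u)$ are equivalent to the same multiple of a line section of $X'$. Hence $\sum a_if_i^*\omega=0$.
\end{proof}

\subsection{The Cayley--Bacharach condition}
When $r\ge0$, the proposition contains the relation underlying \cite{V2,F}. Let $M$ be the kernel of the map $T\otimes\CO_P\to\CO_P(d)$ given by $\dot F$. Let $\K\subset H^0(M(1))$ be spanned by the sections
\begin{equation}\label{koszul}
\ell\otimes\tau'-\ell'\otimes\tau,\qquad \dot F(\tau)=\ell A_0,\quad \dot F(\tau')=\ell'A_0,
\end{equation}
with $\ell,\ell'\in V^*$ and $A_0\in S^{d-1}$. These generate $M(1)$ at each point $x$, as one sees by taking $\ell(x)=1$ and $\ell'(x)=0$. By \eqref{action}, the map $\dot p_i:M_{p_i}\to T_{p_i}X$ is onto. We write $\dot p_i(\sigma)$ for $\dot p_i(\sigma(p_i))$, and $\vol$ for the residue of $\Omega/F$, where $\Omega$ generates $K_P(n+2)$.

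We say that a finite set satisfies $CB(r)$ if every form of degree $r$ vanishing at all but one of its points vanishes at all of them.

\begin{cor}\label{CB}
Suppose that $r\ge0$. For all $\sigma_1,\dots,\sigma_n\in\K$ and $G\in S^r$,
\begin{equation}\label{voisin}
\sum a_i\,G(p_i)\vol\big(\dot p_i(\sigma_1),\dots,\dot p_i(\sigma_n)\big)=0.
\end{equation}
In particular, the support of an ambient cycle satisfies $CB(r)$.
\end{cor}

\begin{proof}
Note that $\kappa=n+r$. By linearity, we may assume that $\sigma_\alpha$ is given by \eqref{koszul} with data $\ell_\alpha,\ell'_\alpha,A_\alpha,\tau_\alpha,\tau'_\alpha$, and that $G=\ell_{n+1}\cdots\ell_\kappa$. For $\alpha>n$ take $A_\alpha=0$ and $\tau_\alpha=0$. Placing the linear form in the $\alpha$-th slot, we get vectors $(\ell_\alpha,\tau_\alpha)\in H$ for $\alpha\le\kappa$ and $(\ell'_\alpha,\tau'_\alpha)\in H$ for $\alpha\le n$. Evaluating Proposition \ref{relation} on these $n+\kappa$ vectors gives \eqref{voisin}. For general $\sigma_\alpha$, none of the volumes in \eqref{voisin} vanishes.
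\end{proof}

\section{Decomposable forms and bilinear maps}

The first lemma is a version of a theorem of Bastianelli and Picoco \cite[Theorem 2.5]{BPi}. We give a direct proof.

\begin{lem}\label{span}
Let $\psi_i:H\to T_i'$, for $1\le i\le s$, be linear surjections onto spaces of dimension $q$, and let $\Omega_i$ be the pullback of a volume form on $T'_i$. Suppose that $\sum\Omega_i=0$ and that no proper nonempty subsum vanishes. Then $(\psi_1,\dots,\psi_s)$ has rank at most $q+s-2$.
\end{lem}

\begin{proof}
We may assume that $(\psi_1,\dots,\psi_s)$ is injective. Choose general vectors $y_1,\dots,y_{q-1}\in H$ and define
\[
\mu:H\to\BC^s,\qquad \mu(x)=\big(\Omega_i(x,y_1,\dots,y_{q-1})\big)_i.
\]
The coordinates of $\mu(x)$ sum to zero, so it suffices to show that $\ker\mu$ is spanned by the $y_j$.

Let $x\in\ker\mu$ and write $\psi_i(x)=\sum_jc_{ij}\psi_i(y_j)$. The rank of $\mu$ is maximal among all choices of the $y_j$. Hence every derivative of $\mu$ with respect to the $y_j$ maps $\ker\mu$ into $\mu(H)$. Differentiating with respect to $y_j$ in a direction $y\in H$, we get
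\[
\big(c_{ij}\,\mu(y)_i\big)_i\in\mu(H).
\]
So for fixed $j$ the diagonal matrix $(c_{ij})_i$ preserves $\mu(H)$, and so do the projections onto its eigenspaces. If this matrix were not scalar, a proper nonempty subsum of the $\Omega_i$ would vanish on $(\,\cdot\,,y_1,\dots,y_{q-1})$. This is impossible for general $y_j$. Thus $c_{ij}=c_j$ is independent of $i$, and $x=\sum c_jy_j$.
\end{proof}

\begin{lem}\label{bilinear}
Let $\beta:U_1\otimes U_2\to Q$ be a linear surjection with $\dim Q\le2\kappa$. Suppose that $\sum_{\alpha=1}^\kappa\beta(U_1\otimes A_\alpha)\ne Q$ for general $A_1,\dots,A_\kappa\in U_2$. Then there is a unique hyperplane $U_1'\subset U_1$ such that $\beta(U_1'\otimes U_2)$ has codimension at least $\kappa+1$ in $Q$.
\end{lem}

\begin{proof}
Regard $Q^*$ as a subspace of $U_1^*\otimes U_2^*$. We must find $\lambda\ne0$ in $U_1^*$ with $\dim\big(Q^*\cap(\lambda\otimes U_2^*)\big)\ge\kappa+1$. Such a $\lambda$ is unique up to scale, since $\dim Q\le2\kappa$.

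For general $A$ there is $[D]\in\PP(Q^*)$ with $D(U_1,A_\alpha)=0$ for all $\alpha$. A form $D$ of rank at least two imposes at least $2\kappa>\dim\PP(Q^*)$ conditions on $A$. A form $\lambda\otimes\mu$ imposes $\kappa$ conditions, which depend only on $\mu$. So $\PP(Q^*)$ contains an irreducible variety $R$ of forms $[\lambda\otimes\mu]$ whose image in $\PP(U_2^*)$ has dimension at least $\kappa$. If $[\lambda]$ is constant on $R$, we are done.

Otherwise, choose $\ell_0,\ell_1\in U_1$ and $B_0,\dots,B_\kappa\in U_2$ such that $g=\lambda(\ell_1)/\lambda(\ell_0)$ is nonconstant on $R$ and the functions $z_j=\mu(B_j)/\mu(B_0)$, for $1\le j\le\kappa$, are algebraically independent. Put $N=\langle1,z_1,\dots,z_\kappa\rangle$. Every element of $N+gN$ is the quotient of a linear form on $Q^*$ by $\beta(\ell_0\otimes B_0)$, so $\dim(N+gN)\le2\kappa$. Therefore $\dim(N\cap gN)\ge2$, and $g=b/a=b'/a'$ with $a,a',b,b'\in N$ and $a,a'$ linearly independent. Homogenize $ab'=a'b$. Unique factorization shows that $g$ is constant, a contradiction.
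\end{proof}

\section{Relations cut out by lines}

In this section we prove Theorems \ref{pairs} and \ref{lines}. We split $Z$ into minimal pieces satisfying Proposition \ref{relation}, and we show that each small piece comes from a line. A piece with one point needs a separate argument, since the line is not visible from its support.

Assume $\kappa\ge1$ and take $(w,A)$ general. Partition $\{1,\dots,m\}$ into minimal nonempty sets $B$ with $\sum_{i\in B}a_i\psi_i^*\omega_i=0$. The same partition works for all general $(w,A)$. Fix a part $B$ and put
\[
Z_B=\sum_{i\in B}a_ip_i,\qquad \dot p_B=(\dot p_i)_{i\in B},\qquad \delta=\dim\dot p_B(T_0).
\]
Thus $\delta$ is the relative dimension over $S^d$ of the image of $W$ in $S^d\times P^B$. Define a linear map
\[
\phi:S^d\to\Big(\bigoplus_{i\in B}T_{p_i}P\Big)\Big/\dot p_B(T_0),\qquad \phi(\dot F(\tau))=\dot p_B(\tau).
\]

\begin{prop}\label{block}
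If $|B|+n-\delta\le2\kappa+1$, then $Z_B$ is a linear combination of line cycles with disjoint supports.
\end{prop}

We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{pairs} and \ref{lines}]
In Theorem \ref{lines} we may assume $1\le m\le 2d-3n-3=2\kappa+1-n$. Then $\kappa\ge1$, and the proposition applies to every part $B$. The converse is clear.

For Theorem \ref{pairs}, take $Z=p_1-p_2$ with $p_1\notin\Delta$, and let $B$ be the part containing $1$. Line cycles are effective, so $Z_B$ is not a combination of line cycles with disjoint supports. Therefore
\[
0\le\delta\le n-2\kappa=3n+4-2d.
\]
This proves (1). It also shows that $p_1$ has transcendence degree at most $3n+4-2d$ over the countable field $k(F)$, which is the upper bound in (2). The lower bound is proved in Appendix \ref{examples}.
\end{proof}

\subsection{Special case: one point}
Let $B=\{i\}$ and $p=p_i$. We must show that $p\in\Delta$. The strategy of finding a distinguished line and then proving an integrability statement goes back to Voisin \cite{V3} and was developed in \cite{ClR,Pa}.

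The space $Q=\phi(I_p(d))=T_pX/\dot p_i(T_0)$ has dimension $n-\delta\le2\kappa$. Since $\psi_i^*\omega_i=0$, the map $\psi_i$ is not onto. Its composition with $T_i'\to T_i'/T_pX=\BC^\kappa$ is onto, so
\[
\phi\Big(\sum I_p(1)A_\alpha\Big)\ne Q.
\]
Apply Lemma \ref{bilinear} to $I_p(1)\otimes S^{d-1}\to Q$. It gives a unique line $L=\PP(\Lambda)$ through $p$ such that
\[
c:=\dim Q/\phi(I_L(d))\ge\kappa+1.
\]

By uniqueness, $L$ is an equivariant rational function of $(F,p)$. Choose a smooth invariant dense open subset $\mathcal Y$ of the image of $W$ in $S^d\times P$ on which $L$ is a morphism and $c$ is constant. Its fiber $Y$ over $p$ is smooth, with $T_FY=\ker\phi\subset I_p(d)$. Hence the space $T_FY|_L$ of restrictions to $L$ has codimension $c$ in the $d$-dimensional space $I_p(d)|_L$. Moreover,
\[
J=T_FY\cap I_L(d)
\]
has codimension $\dim Q-c\le\kappa-1$ in $I_L(d)$.

Choose $y\in I_p(1)\setminus I_L(1)$. It identifies the tangent space at $L$ to the space of lines through $p$ with $V/\Lambda$. Let $\lambda:T_FY\to V/\Lambda$ be the differential of $F\mapsto L$. We claim that $\lambda(J)=0$.

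Extend $G,G'\in J$ to local vector fields on $Y$ with values in $J$, viewed as maps to $S^d$. Differentiating the identity $G'|_L=0$ along $G$ gives
\[
(D_GG')|_L=-y\,\partial_{\lambda(G)}G'|_L,
\]
where $D_G$ is the derivative on $Y$ and $\partial$ is the derivative of a polynomial. The bracket $D_GG'-D_{G'}G$ is tangent to $Y$, so
\[
y\big(\partial_{\lambda(G)}G'-\partial_{\lambda(G')}G\big)\big|_L\in T_FY|_L.
\]
In particular, every $G'\in J\cap\ker\lambda$ satisfies $y\,\partial_uG'|_L\in T_FY|_L$ for all $u\in\lambda(J)$. The normal derivative $I_L(d)\to\Hom(V/\Lambda,H^0(\CO_L(d-1)))$ is onto. So these are $c\rho$ independent conditions on $G'\in I_L(d)$, where $\rho=\dim\lambda(J)$. Comparing codimensions gives
\[
(\kappa+1)\rho\le c\rho\le\kappa-1+\rho.
\]
Thus $\rho=0$, as claimed.

It follows that $\lambda$ factors through $T_FY|_L$, which has dimension $d-c\le n+1$. By equivariance, $\lambda$ maps onto the $n$-dimensional space $V/\Lambda$. Its kernel in $T_FY|_L$ therefore has dimension at most one. This kernel contains $f=F|_L$ and $y\,\partial_pf$, which come from linear transformations preserving $p$ and $L$. Since the operator $y\,\partial_p$ is nilpotent, $\partial_pf=0$. So $f$ is a multiple of $y^d$, and $p\in\Delta$.

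\subsection{Generic case: several points}
Now let $|B|\ge2$. By minimality of $B$, each $\psi_i$ with $i\in B$ is onto. Let $\Lambda\subset V$ be the span of the $p_i$ with $i\in B$, and let $L=\PP(\Lambda)$. Projecting first to the components $\ell(p_i)$, we see that $(\psi_i)_{i\in B}$ has rank
\[
\kappa\dim\Lambda+\delta+\dim\phi\Big(\sum I_L(1)A_\alpha\Big).
\]
By Lemma \ref{span}, this is at most $n+\kappa+|B|-2\le3\kappa-1+\delta$. Hence $L$ is a line and the last term is at most $\kappa-1$. Each general $A_\alpha$ enlarges the span of the preceding spaces $\phi(I_L(1)A_{\alpha'})$, unless that span is already $\phi(I_L(d))$. Therefore
\begin{equation}\label{saturated}
\phi\Big(\sum I_L(1)A_\alpha\Big)=\phi(I_L(d)),\qquad \dim\phi(I_L(d))\le\kappa-1.
\end{equation}
If $L\subset X$, every $dp_i$ with $i\in B$ is a line cycle and we are done. So assume that $f=F|_L\ne0$.

\begin{lem}\label{gauss}
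The map $\theta:V'\to H^0(\CO_L(d-1))$ given by $v\mapsto\partial_vF'|_L$ is an isomorphism.
\end{lem}

\begin{proof}
Both spaces have dimension $d$ and $A$ is general, so it suffices to prove injectivity on $V$. The map is injective on $\Lambda$ because $f$ has at least two distinct zeros. As $F$ varies in $F+I_L(d)$, the induced map $V/\Lambda\to H^0(\CO_L(d-1))/\theta(\Lambda)$ runs through all matrices of size $(d-2)\times n$. So injectivity fails in codimension $\kappa+1$.

On the other hand, consider the fiber through the general point $w$ of the morphism $w\mapsto((p_i)_{i\in B},F|_L)$. It is smooth, with tangent space
\[
\{\tau:\dot p_B(\tau)=0,\ \dot F(\tau)\in I_L(d)\}.
\]
The map $\dot F$ sends this space onto $I_L(d)\cap\ker\phi$. By \eqref{saturated}, the image of each neighborhood of $w$ in the fiber has codimension at most $\kappa-1$ in $F+I_L(d)$. So $\theta|_V$ is injective somewhere on $W$, and hence at a general point.
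\end{proof}

\begin{lem}\label{lift}
Let $v:\Lambda\to V'$ be a linear map with $(\partial_{v(x)}F')(x)=0$ for all $x\in\Lambda$. Then there is $\eta\in H$ with $\psi_i(\eta)=v(p_i)$ in $T_i'$ for all $i\in B$.
\end{lem}

\begin{proof}
Extend $v$ to a linear map $(\xi,\ell):V\to V\oplus\BC^\kappa$. The hypothesis says that $\xi F+\sum\ell_\alpha A_\alpha\in I_L(d)$. By \eqref{saturated}, we can change the $\ell_\alpha$ by elements of $I_L(1)$ so that $\phi$ vanishes on this form. The form then equals $\dot F(\tau)$ for some $\tau$ with $\dot p_B(\tau)=0$. By \eqref{action}, we can take $\eta=(\ell,\tau+\tau_\xi)$.
\end{proof}

We can now compute $Z_B$. Choose a basis $u_0,u_1$ of $\Lambda$ and lifts $p_i=u_0+t_iu_1$. Write forms on $L$ as polynomials in $x$ by evaluating at $u_0+xu_1$, and use $\theta$ to identify $V'$ with $\BC[x]_{\le d-1}$. Then $v\mapsto\partial_vF'(u_0+tu_1)$ is evaluation at $x=t$. By Euler's formula, $p_i$ corresponds to
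\[
d\cdot f-(x-t_i)f'=(x-t_i)b_i,\qquad b_i=\frac{d\cdot f}{x-t_i}-f'\in\BC[x]_{\le d-2}.
\]
For $g\in\BC[x]_{\le d-2}$, the linear map with $v(u_0+tu_1)=(x-t)g$ satisfies the hypothesis of Lemma \ref{lift}. So there is $\eta_g\in H$ with $\psi_i(\eta_g)=(x-t_i)g$ for all $i\in B$.

In \eqref{volume} we may take $u$ to be the polynomial $1$. The isomorphism
\[
\BC[x]_{\le d-2}\oplus\BC\to\BC[x]_{\le d-1},\qquad (g,c)\mapsto(x-t)g+c,
\]
has determinant independent of $t$. Hence, up to a nonzero factor independent of $i$,
\[
\psi_i^*\omega_i(\eta_{g_1},\dots,\eta_{g_{d-2}})=\det(b_i,g_1,\dots,g_{d-2}).
\]
Since the $g_j$ are arbitrary, $\sum_{i\in B}a_ib_i=0$. With $a=\sum_{i\in B}a_i$, this reads
\[
d\sum_{i\in B}\frac{a_i}{x-t_i}=a\,\frac{f'}{f}.
\]
Thus $a\ne0$, and $f$ vanishes at $t_i$ to order $da_i/a$. These orders add up to $d$, so $Z_B=(a/d)\,L\cdot X$. This completes the proof of Proposition \ref{block}.

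\section{Relations cut out by curves}

In this section we prove Theorem \ref{curves}. We first put the support of $Z$ on a curve of degree at most $e$. On each component, we show that the coefficients of $Z$, divided by the intersection multiplicities with $X$, are values of a rational function of small degree. A parameter count then forces this function to be constant.

\subsection{Cayley--Bacharach sets}
In the plane, the next lemma is due to Lopez and Pirola \cite[Lemma 2.5]{LP}. The proof follows the method of Bigatti, Geramita and Migliore \cite{BGM}. It uses two facts about the Hilbert function $c$ of a quotient of a polynomial ring by a homogeneous ideal \cite[\S\S4.2--4.3]{BH}. If $c(t)\le t$, then $c(t+1)\le c(t)$ (Macaulay). If moreover $c(t+1)=c(t)$ and the ideal is generated in degrees at most $t$, then $c(j)=c(t)$ for all $j\ge t$ (Gotzmann).

\begin{lem}\label{oncurve}
Let $r\ge0$ and $0\le 2e\le r+1$. A finite set $\Sigma\subset P$ that satisfies $CB(r)$ and has fewer than $(e+1)(r+2-e)$ points lies on a reduced curve of degree at most $e$.
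\end{lem}

\begin{proof}
Assume $\Sigma\ne\emptyset$. Let $c$ be the Hilbert function of the coordinate ring of $\Sigma$ modulo a general linear form, so that $\sum c(t)=|\Sigma|$. The points impose dependent conditions in degree $r$, so $c(t)\ge1$ for $t\le r+1$. Since
\[
\sum_{t=0}^{r+1}\min(t+1,\,e+1,\,r+2-t)=(e+1)(r+2-e),
\]
there is $t_0\le r+1$ with $c(t_0)\le\min(t_0,e,r+1-t_0)$. By Macaulay's bound, $c(t_0)\ge\dots\ge c(r+1)\ge1$, and these inequalities cannot all be strict. Hence $c(t)=c(t+1)=\epsilon$ for some $t\le r$ and $1\le\epsilon\le\min(t,e)$.

Let $\Xi$ be the scheme cut out by $I_\Sigma(t)$, and let $\Pi$ be a general hyperplane. By the two facts above, the ideal generated by $I_\Sigma(t)|_\Pi$ has codimension $\epsilon$ in every degree $j\ge t$. So $\Xi\cap\Pi$ has length $\epsilon$, and $\Xi$ is supported on a curve of degree at most $\epsilon$ and finitely many isolated points.

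A scheme of length $\epsilon$ imposes $\epsilon$ conditions in each degree $j\ge t$. Thus $H^0(\mathcal I_\Xi(j))\to H^0(\mathcal I_{\Xi\cap\Pi/\Pi}(j))$ is onto, and $H^1(\mathcal I_\Xi(j-1))$ injects into $H^1(\mathcal I_\Xi(j))$, for all $j\ge t$. By Serre vanishing, $H^1(\mathcal I_\Xi(r))=0$. So a form of degree $r$ separates any isolated point from the rest of $\Xi$. By $CB(r)$, no point of $\Sigma$ is isolated in $\Xi$.
\end{proof}

\subsection{A parameter count}
For an integral curve $C\subset P$, let $k_C\supset k$ be the smallest algebraically closed field over which it is defined.

\begin{lem}\label{count}
Suppose that $2e\le r+1$. Let $C$ be an integral curve of degree $\epsilon\le e$ with normalization $\nu:E\to P$. Then $C\not\subset X$, and the divisor $\nu^*X$ is not defined over any extension $k'$ of $k_C$ of transcendence degree at most $\epsilon(2e-\epsilon-1)+1$.
\end{lem}

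\begin{proof}
Project $C$ birationally onto a plane curve of degree $\epsilon$, by a projection defined over $k$. Then $C$ is determined by the plane curve and $n-1$ further sections of $\nu^*\CO(1)$. Hence
\[
\trdeg_kk_C\le\tfrac12\epsilon(\epsilon+3)+(n-1)(\epsilon+1).
\]
The projection also shows that $S^d|_C$ has dimension at least $\epsilon d+1-\binom{\epsilon-1}2$.

Suppose that the lemma fails, and take $k'=k_C$ if $C\subset X$. A section is determined up to scale by its divisor. So $F$ lies in a linear subspace of $S^d$ defined over $k'$ of codimension at least $\epsilon d-\binom{\epsilon-1}2$. The coefficients of $F$ are algebraically independent over $k$, so this codimension is at most $\trdeg_kk'$. We obtain
\[
\epsilon d\le\epsilon(2e-1)+(n-1)(\epsilon+1)+2\le\epsilon(2e+2n-1).
\]
This contradicts $d=2n+2+r\ge2n+2e+1$.
\end{proof}

\subsection{Proof of Theorem \ref{curves}}
Every cycle $C_j\cdot X$ is ambient. Conversely, let $Z\ne0$ be ambient and supported on fewer than $(e+1)(r+2-e)$ points. Then $r\ge0$ and $e\le r+1$. The bound is unchanged by $e\mapsto r+1-e$, so we may assume $2e\le r+1$. By Corollary \ref{CB} and Lemma \ref{oncurve}, $Z$ is supported on a reduced curve $C=\bigcup C_j$, and after decreasing $e$ we may assume $\deg C=e$. By Lemma \ref{count}, $C\cap X$ is finite.

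Choose a projection to $\PP^2$, defined over $k$, that is injective on $C\cap X$ and maps $C$ birationally onto a curve $\overline C$ of degree $e$. Let $\pi:\widetilde C\to\overline C$ be the normalization. The adjoint ideal $\mathfrak a$ of $\overline C$ vanishes exactly at the singular points and fits into the sequence
\begin{equation}\label{adjoint}
0\to\CO_{\PP^2}(-e)\to\mathfrak a\to\pi_*K_{\widetilde C}(3-e)\to0.
\end{equation}

Fix a component $C_j$ of degree $\epsilon$, with normalization $\nu:E\to P$. Let $\mathfrak c$ be the conductor divisor of $\overline C$ on $E$, so that $\CO_E(-\mathfrak c)=K_E(3-e)$. By \eqref{adjoint}, every section of $\CO_E(r)(-\mathfrak c)$ comes from a form of degree $r$ on $\PP^2$ that vanishes on the other components and at the singular points of $\overline C$. Write $\nu^*X=\sum_{q\in D}m_q\,q$, with $D$ reduced, and let $D^0$ be the part of $D$ outside $\mathfrak c$. For $q\in D^0$, let $a_q$ be the coefficient, possibly zero, of $\nu(q)$ in $Z$.

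\begin{lem}\label{ratio}
The ratio $a_q/m_q$ is independent of $q\in D^0$.
\end{lem}

Assume the lemma for the moment, and call the ratio $c_j$ (put $c_j=0$ if $D^0$ is empty). The cycle $Z-\sum c_j\,C_j\cdot X$ is ambient, so its support satisfies $CB(r)$. This support projects injectively into the singular locus of $\overline C$. But \eqref{adjoint} gives $H^1(\mathfrak a(r))=0$, so the singular points impose independent conditions in degree $r$. Therefore $Z=\sum c_j\,C_j\cdot X$, which proves Theorem \ref{curves}.

\begin{proof}[Proof of Lemma \ref{ratio}]
Let $R$ be the divisor of zeros of the differential $T_E(-D)\to\nu^*T_P(-\log X)$, and let $\N$ be its cokernel modulo torsion. At $q\in D$, the generator $t\partial_t$ maps to $m_q$ times the canonical generator of the kernel of $T_P(-\log X)_{\nu(q)}\to T_{\nu(q)}X$. Hence $R$ is disjoint from $D$, and $\N_q=T_{\nu(q)}X$. Contraction with $\Omega/F$ gives an isomorphism
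\begin{equation}\label{det}
(\det\N)(\kappa)\cong K_E(D-R),
\end{equation}
under which the residue at $q$ is $m_q\vol$, up to a fixed sign.

Include $E$, $\nu$ and the points of $D$ in the data of \S\ref{spread}. After shrinking, they give a smooth family of pointed curves $(\mathcal E,\mathcal D)$ over $W$, meeting the family of hypersurfaces $\mathcal X\subset P\times W$ with the constant multiplicities $m_q$. We work at the original point $w$. There, $\N$ is also the quotient of $\nu^*T_{P\times W}(-\log\mathcal X)$ by $T_{\mathcal E}(-\log\mathcal D)|_E$, modulo torsion. Moreover,
\[
T_{P\times W}(-\log\mathcal X)\big|_{P}=\ker\big(V\otimes\CO_P(1)\oplus T\otimes\CO_P\to\CO_P(d)\big).
\]
This bundle is generated by its subbundle $M$ and the vector fields of the $\GL(V)$-action. The latter come from $(\mathcal E,\mathcal D)$, so $\nu^*M\to\N$ is onto. At a point $q\in D$ over $p_i$, this map is $-\dot p_i$, because $(\dot p_i(\tau),\tau)$ is tangent to the image of $\mathcal D$.

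It follows that $n+1$ general elements $\sigma_0,\dots,\sigma_n\in\K$ generate the rank $n$ bundle $\N(1)$ on the curve $E$. Their maximal minors give an exact sequence
\begin{equation}\label{minors}
0\to\N^*(-1)\to\CO_E^{\,n+1}\to(\det\N)(n)\to0.
\end{equation}
The differentials of $n$ general hypersurface cones over $C_j$ embed $\N$ in $\CO_E(\epsilon)^n$ as a subsheaf. Since $e+\epsilon\le r+1$, Serre duality gives
\[
H^1\big(\N^*(r-1)(-\mathfrak c)\big)=H^0\big(\N(e-r-2)\big)^*=0.
\]
Twist \eqref{minors} by $\CO_E(r)(-\mathfrak c)$ and use \eqref{det}. We find that every form $\eta\in H^0(K_E(D-R-\mathfrak c))$ is a combination of the minors with coefficients in $H^0(\CO_E(r)(-\mathfrak c))$. These coefficients extend to elements of $S^r$ that vanish at all points of $Z$ outside $\nu(D^0)$. Hence \eqref{voisin} gives
\[
\sum_{q\in D^0}\frac{a_q}{m_q}\Res_q\eta=0.
\]
Now use the exact sequence
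\[
H^0\big(K_E(D^0-R-\mathfrak c)\big)\xrightarrow{\ \Res\ }\BC^{D^0}\to H^1\big(K_E(-R-\mathfrak c)\big).
\]
By Serre duality, there is a rational function $\varphi\in H^0(\CO_E(R+\mathfrak c))$ with
\[
\varphi(q)=a_q/m_q\in\BQ\qquad\text{for all }q\in D^0.
\]

It remains to show that $\varphi$ is constant. Let $g$ be the genus of $E$. Projecting to a line gives $\deg R\le2g-2+2\epsilon$, while $\deg\mathfrak c=\epsilon(e-3)-(2g-2)$. So
\[
h^0(\CO_E(R+\mathfrak c))\le\epsilon(e-1)+1.
\]
The divisor $R$ is supported at ramification points of $\nu$, so it is defined over $k_{C_j}$. The divisor $\mathfrak c$ is the sum of the conductor of the image of $C_j$, also defined over $k_{C_j}$, and an effective divisor of degree $\epsilon(e-\epsilon)$ cut out by the other components. Thus $\mathfrak c$ and $\varphi$ are defined over an algebraically closed extension $k'$ of $k_{C_j}$ of transcendence degree at most
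\[
\epsilon(e-\epsilon)+\epsilon(e-1)+1=\epsilon(2e-\epsilon-1)+1.
\]
Each point of $D$ lies in $\mathfrak c$ or in $\varphi^{-1}(\BQ)$. If $\varphi$ were nonconstant, $\nu^*X$ would therefore be defined over $k'$, contrary to Lemma \ref{count}.
\end{proof}

\appendix
\section{Pairs of tangent lines and torsion divisors}\label{examples}

Here we construct the examples announced in the introduction.

\subsection{Two lines through a point}
Such pairs were used in the Calabi--Yau case in \cite{RY}. Let $n\ge2$ and $d\ge n+3$, and fix integers with
\[
2\le b\le a\le b+1\le d,\qquad a+b\le3n+2.
\]
Let $\mathcal J$ be the variety of quadruples $(F,o,L_1,L_2)$, where $L_1\ne L_2$ are lines through $o$ on which $F$ vanishes at $o$ to orders at least $a$ and $b$. It is a vector bundle over the $(3n+1)$-dimensional space of triples $(o,L_1,L_2)$, and
\[
\dim\mathcal J=\dim S^d+3n+2-a-b.
\]

We claim that $\mathcal J$ dominates $S^d$. Take affine coordinates $x,y,w_1,\dots,w_{n-1}$ in which $L_1$ and $L_2$ are the first two axes, and let $F=xy+\sum w_sg_s(x,y)$. By \eqref{action}, the differential of $\mathcal J\to S^d$ is onto provided that the products of $1,x,y$ with $x,y,g_1,\dots,g_{n-1}$ span $\BC[x,y]/(xy,x^a,y^b)$. Let $R_{i,j}$ be the span of $1,x,\dots,x^i,y,\dots,y^j$ in this ring. With $g_1=1+x^2+y^2$ we obtain $R_{3,3}$. Given $R_{i,j}$, the choice $x^{i+1}+y^j$ for the next $g_s$ gives $R_{i+2,j+1}$, and $x^i+y^{j+1}$ gives $R_{i+1,j+2}$. Alternating, we reach $R_{\lceil3n/2\rceil,\lfloor3n/2\rfloor}$, which is the whole ring. Omitting the monomials that vanish in the ring ensures $\deg g_s\le d-1$. This proves the claim.

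For a general point of $\mathcal J$ we have
\[
L_1\cdot X=ao+D_1,\qquad L_2\cdot X=bo+D_2,
\]
with $D_1,D_2$ reduced and not containing $o$. Let $p\in D_2$. We claim that no line $L\ne L_2$ through $p$ has $F|_L=\ell_p\ell^{d-1}$ for linear forms $\ell_p,\ell$ with $\ell_p(p)=0$. On a given line, such products form a variety of dimension two. Vary $F$ by forms vanishing on $L_1\cup L_2$. For the $n$-dimensional family of lines outside the plane of $L_1\cup L_2$, the restriction $F|_L$ moves in a space of dimension $d$, so we have $d-2>n$ conditions. For the pencil of lines in that plane, it moves in an affine space of dimension $d-1$, so we have at least $d-3>1$ conditions. The claim follows. In particular, $p\notin\Delta$.

Suppose that $d\le(3n+4)/2$, and take $a=b=d-1$. Then $D_1=q$ and $D_2=p$ are distinct equivalent points. By the claim, $p$ determines $L_2$, and hence $o$. The Taylor components of $F$ at $o$ of degrees $2,\dots,d-2$ are at least $n$ general forms vanishing at two given points of $\PP^n$. So there are finitely many choices for $L_1$. Thus $p$ sweeps out a set of dimension $3n+4-2d$ on a general $X$. This completes the proof of Theorem \ref{pairs}(2).

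Suppose instead that $2d-3n-2\ge1$, which implies $d\ge n+3$, and take $a+b=3n+2$. The cycle $bD_1-aD_2$ is ambient and is supported on $2d-3n-2$ points. If it were a combination of line cycles with disjoint supports, the one containing $p\in D_2$ would be supported in $D_2$, because of the signs. It would have at least two points since $p\notin\Delta$, and so it would be $L_2\cdot X$. But $L_2\cdot X$ contains $o$. Hence Theorem \ref{lines} is sharp for $n\ge2$.

\subsection{Torsion on a plane section}
Let $X$ be very general of degree $d\ge2n+2$, and let $E$ be a smooth plane section, of genus $g=\binom{d-1}2$. For nonzero integers $a_1,\dots,a_g$ with sum zero, the map $E^g\to\operatorname{Pic}^0(E)$ given by $\sum a_ip_i$ is dominant. Torsion points are dense, so there are distinct $p_i$ with $\sum a_ip_i\sim0$.

Suppose that all these cycles had the form $\sum c_j\,C_j\cdot X$ with $\sum\deg C_j$ bounded. Then only finitely many matrices of intersection multiplicities would occur. Each matrix determines a linear subspace of $\BQ^g$, consisting of the coefficient vectors of the combinations of the $C_j\cdot X$ supported on $p_1,\dots,p_g$. One of these finitely many subspaces would contain the whole hyperplane $\sum a_i=0$. This would give $p_1\sim p_2$, contrary to Theorem \ref{CLSthm}. So the range of Theorem \ref{curves} cannot be extended to $\binom{d-1}2$ points.

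\end{document}
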